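\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}

\begin{document}

\title[A short proof of Chen's bound]{A short proof of Chen's bound for divisors computing minimal log discrepancies on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I\subseteq\mathbb R_{>0}$ have infimum $e$, and suppose that
$$\gamma:=\inf\Big\{\sum_i n_ib_i-1>0 \;\Big|\; n_i\in\mathbb Z_{\geq0},\ b_i\in I\Big\}$$
is positive. B.~Chen proved that the minimal log discrepancy of an $\mathbb R$-ideal with exponents in $I$ on a smooth surface is computed by a divisor whose discrepancy has an explicit bound in terms of $e$ and $\gamma$. We give a short proof of a slightly sharper bound, in every characteristic. It uses only blow-ups of points, with no reduction to monomial ideals, and treats log canonical and non-log canonical pairs together.
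\end{abstract}
\maketitle

\section{Introduction}

Let $0$ be a closed point of a smooth variety $A$ over an algebraically closed field $k$, and let $\fa$ be an $\mathbb R$-ideal on $A$. The minimal log discrepancy $\mld(0;A,\fa)$ is an infimum over the prime divisors $E$ over $A$ with center $0$ (see Section 2). Musta\c t\u a and Nakamura \cite{MN} predicted that only divisors of bounded discrepancy $k_E$ are needed to find it. For smooth varieties their prediction reads as follows.

\begin{conj}[Musta\c t\u a--Nakamura]
For every finite set $I\subseteq\mathbb R_{>0}$ there is a number $\ell$, depending only on $I$ and $\dim A$, such that whenever $\fa$ has exponents in $I$, some divisor $E$ computing $\mld(0;A,\fa)$ has $k_E+1\leq\ell$.
\end{conj}

In dimension two the conjecture was proved in \cite{MN} in characteristic zero and by Ishii \cite{Ish} in every characteristic. A version for log canonical pairs whose coefficients lie in a DCC set goes back to Alexeev \cite{Ale}. Han and Luo \cite[Theorem 1.3]{HL} saw that it is enough for the number $\gamma$ below to be positive, and obtained a bound exponential in $1/\gamma^2$ for log canonical pairs. Chen then found a bound quadratic in $1/\gamma$.

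\begin{thm}[{\cite[Theorem 1.3]{Che}}]\label{chen}
Let $0$ be a closed point of a smooth surface $A$ over an algebraically closed field of any characteristic. For a non-empty set $I\subseteq\mathbb R_{>0}$, put
$$e:=\inf I,\qquad \gamma:=\inf\Big\{\sum_i n_ib_i-1>0 \;\Big|\; n_i\in\mathbb Z_{\geq0},\ b_i\in I\Big\},$$
and assume $\gamma>0$. Let $\fa$ be an $\mathbb R$-ideal on $A$ with exponents in $I$.
\begin{enumerate}[\rm(1)]
\item If $\mld(0;A,\fa)\geq0$, then it is computed by a prime divisor $E$ with
$$k_E+1\leq\max\left\{\left\lfloor\frac{\gamma+1}{e\gamma}\right\rfloor+\left\lceil\frac{\gamma+1}{e}\right\rceil,\,2\right\}.$$
\item If $\mld(0;A,\fa)=-\infty$, then it is computed by a prime divisor $E$ with
$$k_E+1\leq\left\lfloor\frac{\gamma+1}{e\gamma}\right\rfloor+\left\lceil\frac{\gamma+1}{e}\right\rceil+1.$$
\end{enumerate}
\end{thm}

The proof in \cite{Che}, the only earlier one we know, has two stages. The first is Ishii's reduction to monomial ideals \cite{Ish}. It rests on Kawakita's theorem \cite{Ka} that a weighted blow-up computes the minimal log discrepancy, and hence on inversion of adjunction. The second is a study of Newton polytopes, with one case analysis for (1) and another for (2).

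We replace both stages by one direct argument. Take a divisor $E$ computing the minimal log discrepancy with $k_E$ as small as possible. Among the points blown up to reach $E$, consider the last one that lies on a single exceptional curve $F$. At that point $E$ is automatically monomial, and comparing $E$ with $F$ bounds both $k_F$ and the weights. This proves our main theorem.

\begin{thm}\label{main}
In the setting of Theorem \ref{chen}, put $\delta=0$ if $\mld(0;A,\fa)\geq0$ and $\delta=1$ otherwise. Then $\mld(0;A,\fa)$ is computed by a prime divisor $E$ with
$$k_E+1\leq\max\left\{\frac{(\gamma+1)^2}{e\gamma}+\delta,\,2\right\}.$$
\end{thm}

\begin{rem}
We have $e\geq\gamma>0$, because $0<(\lfloor1/b\rfloor+1)b-1\leq b$ for $b\in I$. Theorem \ref{main} implies Theorem \ref{chen}, since $k_E$ is an integer, $\lceil(\gamma+1)/e\rceil\geq1$, and
$$\left\lfloor\frac{(\gamma+1)^2}{e\gamma}\right\rfloor
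=\left\lfloor\frac{\gamma+1}{e\gamma}+\frac{\gamma+1}{e}\right\rfloor
\leq\left\lfloor\frac{\gamma+1}{e\gamma}\right\rfloor+\left\lceil\frac{\gamma+1}{e}\right\rceil.$$
The inequality can be strict: for $I=\{1/2,2/3\}$ its sides are $16$ and $17$.
\end{rem}

\begin{rem}
Several ingredients have antecedents. Kawakita \cite{Ka} and Liu and Xie \cite[Section 3]{LX} also compare $E$ with an earlier exceptional curve by restricting to that curve. Lemma \ref{upper} is classical. Lemma \ref{lower} is a form of the proximity inequalities for plane curves \cite{CA}, and is close to an estimate in Kawakita's proof. Han and Luo \cite[Section 2]{HL} use multiplicities at least $1+\gamma$ to bound the length of a chain of free points, much as we do in \eqref{aF}. The monotonicity of $t+t/(t-1)$ on $(1,2]$, and the device of lowering a weight by one when $\delta=1$, both occur in \cite[Section 4]{Che}.
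\end{rem}

The bound is attained for both values of $\delta$, as two examples from \cite{Che} show. In both, $A=\operatorname{Spec}k[x,y]$ and $0$ is the origin. We check them in Section 5.

\begin{exa}\label{e1}
Let $n\geq2$ be an integer and $I=\{e\}$ with $e=\frac1{n-1}+\frac1{n^2}$. Then $\gamma=(n-1)/n^2$ and $(\gamma+1)^2/(e\gamma)=n^2+n-1$. The $\mathbb R$-ideal $(x^{n^2},y^{n-1})^e$ has minimal log discrepancy $0$, and every divisor $E$ computing it has $k_E+1\geq n^2+n-1$.
\end{exa}

\begin{exa}\label{e2}
Let $n\geq1$ be an integer and $I=\{1/n\}$. Then $e=\gamma=1/n$ and $(\gamma+1)^2/(e\gamma)=(n+1)^2$. The $\mathbb R$-ideal $(x^{n^2+n+1},y^{n+1})^{1/n}$ has minimal log discrepancy $-\infty$, and every divisor $E$ computing it has $k_E+1\geq(n+1)^2+1$.
\end{exa}

\medskip
\noindent\textbf{Notation.}
\begin{enumerate}[(1)]
\item $S$ is the set of finite sums $\sum_i n_ib_i$ with $n_i\in\mathbb Z_{\geq0}$ and $b_i\in I$. A positive element of $S$ is at least $e$, and an element greater than $1$ is at least $1+\gamma$.
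\item \emph{Coordinates} at a closed point $P$ of a smooth surface are a regular system of parameters of the local ring, and $\ord_P$ is the order of vanishing at $P$.
\end{enumerate}

\section{Preliminaries}

From now on $A$ is a smooth surface over an algebraically closed field $k$ of any characteristic. Everything in this section is standard.

\begin{defn}
An \emph{$\mathbb R$-ideal} is a finite formal product $\fa=\prod_j\fa_j^{\lambda_j}$ of non-zero coherent ideal sheaves with real exponents $\lambda_j>0$. For a valuation $v$ we set $v(\fa)=\sum_j\lambda_jv(\fa_j)$. If $E$ is a prime divisor on a normal birational model $Y\to A$, let $k_E$ be its coefficient in $K_{Y/A}$, and put
$$a(E):=k_E+1-\val_E(\fa),\qquad \mld(0;A,\fa):=\inf\{a(E)\mid E\text{ has center }0\}.$$
A divisor $E$ with center $0$ \emph{computes} $\mld(0;A,\fa)$ if $a(E)=\mld(0;A,\fa)$ or $a(E)<0$.
\end{defn}

We quote two textbook facts. First, as one sees on a log resolution, $\mld(0;A,\fa)$ is either $-\infty$ or a non-negative minimum \cite[Section 2.3]{KM}. So some divisor computes it. Second, a prime divisor $E$ over $A$ with center $0$ appears after blowing up its center finitely many times \cite[Lemma 2.45]{KM}. We write this sequence as
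\begin{equation}\label{seq}
A_N\to\cdots\to A_1\to A_0=A.
\end{equation}
Here $A_{i+1}\to A_i$ blows up the center $P_i$ of $E$ and has exceptional curve $E_{i+1}$. Thus $P_0=0$ and $E_N=E$. For $1\leq i<N$ the point $P_i$ lies on $E_i$ and on at most one other exceptional curve of $A_i\to A$. It is called \emph{free} if it lies on no other. For instance, $P_1$ is free.

\begin{defn}
Let $X'\to X$ be the blow-up of a smooth surface at a point $P$, with exceptional curve $C$. The \emph{weak transform} of an ideal $\fb$ is the ideal $\fb'$ defined by $\fb\mathcal O_{X'}=\mathcal O_{X'}(-(\ord_P\fb)C)\cdot\fb'$. An $\mathbb R$-ideal is transformed factor by factor. Given \eqref{seq}, we denote by $\mu_i$ the order at $P_i$ of the iterated weak transform of $\fa$ on $A_i$, and call $\mu_{N-1}$ the \emph{last multiplicity} of $\fa$ along $E$.
\end{defn}

If $\fa$ has exponents in $I$, then every $\mu_i$ belongs to $S$. Pulling back by one blow-up gives
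\begin{equation}\label{rec}
k_{E_{i+1}}=1+\sum_jk_{E_j},\qquad \val_{E_{i+1}}(\fa)=\mu_i+\sum_j\val_{E_j}(\fa),
\end{equation}
where both sums run over those $E_j$, $1\leq j\leq i$, whose strict transforms contain $P_i$.

\begin{defn}
Let $z,w$ be coordinates at a point $P$ of a smooth surface $X$, and let $m\geq1$ and $r\geq0$ be integers. The \emph{monomial valuation} with weights $(m,r)$ is given on power series by
$$v_{m,r}\Big(\sum c_{ij}z^iw^j\Big)=\min\{mi+rj\mid c_{ij}\neq0\}.$$
\end{defn}

After blowing up $P$, the reduced total transform of $\{zw=0\}$ has two nodes over $P$, with coordinates $(z,w/z)$ and $(z/w,w)$. If $m<r$, then $v_{m,r}$ is the monomial valuation with weights $(m,r-m)$ at the first node. The case $m>r>0$ is symmetric, and $v_{1,1}=\ord_P$. So, by Euclid's algorithm, the $v_{m,r}$ with coprime positive weights are exactly the valuations of the divisors reached by blowing up $P$ and then only nodes of the total transform of $\{zw=0\}$. The form $dz\wedge dw/(zw)$ keeps its shape at both nodes, so it has a simple pole along such a divisor. Thus for all weights, with $d=\gcd(m,r)$,
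\begin{equation}\label{mon}
v_{m,r}=d\cdot\val_G\qquad\text{and}\qquad d\,(k_{G/X}+1)=m+r
\end{equation}
for a prime divisor $G$ over $X$, where $k_{G/X}$ is its discrepancy over $X$. For $r=0$, the divisor $G$ is the curve $\{z=0\}$.

\section{Weak transforms}

In this section $\fb$ is an $\mathbb R$-ideal on a smooth surface, and $\fb'$ is its weak transform under the blow-up of a point $P$, with exceptional curve $C$.

\begin{lem}\label{upper}
Let $z,w$ be coordinates at a point $Q\in C$ such that $C=\{z=0\}$. Then $v_{m,r}(\fb')\leq r\ord_P\fb$. In particular, $\ord_Q\fb'\leq\ord_P\fb$.
\end{lem}

\begin{proof}
By linearity we may assume that $\fb$ is an ordinary ideal. Take $h\in\fb$ of order $n=\ord_P\fb$, and coordinates $x,y$ at $P$ such that $x,y/x$ are coordinates at $Q$. The element $h/x^n$ of $\fb'$ restricts on $C$ to a non-zero polynomial in $y/x$ of degree at most $n$. This restriction vanishes at $Q$ to some order $j\leq n$. So $w^j$ occurs in the expansion of $h/x^n$ in $z,w$, and $v_{m,r}(\fb')\leq rj\leq rn$.
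\end{proof}

\begin{lem}\label{lower}
Suppose that $\val_E=v_{m,r}$ in coordinates $z,w$ at $P$, with $m,r$ coprime and positive. If $\rho$ is the last multiplicity of $\fb$ along $E$, then $\val_E(\fb)\geq\rho mr$.
\end{lem}

\begin{proof}
We use induction on $m+r$. If $m=r=1$, both sides equal $\ord_P\fb$. Otherwise we may assume by symmetry that $m<r$. Then $E$ has weights $(m,r-m)$ in the coordinates $z,w/z$, and $C=\{z=0\}$. The induction hypothesis and Lemma \ref{upper} give
$$\rho m(r-m)\leq\val_E(\fb')\leq(r-m)\ord_P\fb.$$
Hence $\ord_P\fb\geq\rho m$, and
\[\val_E(\fb)=m\ord_P\fb+\val_E(\fb')\geq\rho m^2+\rho m(r-m)=\rho mr.\qedhere\]
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: a minimal divisor.}
Among the divisors computing $\mld(0;A,\fa)$, choose $E$ with $k_E$ least. For either value of $\delta$, every prime divisor $G$ with center $0$ and $k_G<k_E$ then satisfies
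\begin{equation}\label{min}
a(G)\geq0\qquad\text{and}\qquad a(G)>a(E).
\end{equation}
Consider the sequence \eqref{seq} for $E$. If $N=1$, then $k_E+1=2$ and we are done, so let $N\geq2$. By \eqref{rec} the numbers $k_{E_i}$ increase strictly, so \eqref{min} applies to $E_1,\dots,E_{N-1}$.

Put $\rho=\mu_{N-1}$. By \eqref{rec},
$$a(E_1)=2-\mu_0,\qquad a(E)=a(E_{N-1})+c-\rho,$$
where $c=1$ if $P_{N-1}$ is free, and $c=a(E_j)\geq0$ for some $j<N-1$ otherwise. So \eqref{min} gives $\mu_0\leq2$ and $\rho>0$. Together with Lemma \ref{upper} and $\rho\in S$, this yields
\begin{equation}\label{mult}
2\geq\mu_0\geq\mu_1\geq\cdots\geq\mu_{N-1}=\rho\geq e.
\end{equation}

\smallskip
\emph{Step 2: the last free point.}
Let $P_q$ be the last free point among $P_1,\dots,P_{N-1}$. Put $F=E_q$ and $\mu=\mu_{q-1}$. By \eqref{rec}, \eqref{mult} and induction on $i$, we have $\val_{E_i}(\fa)\geq\mu k_{E_i}$ for $1\leq i\leq q$. Hence
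\begin{equation}\label{aF}
0\leq a(F)\leq1-(\mu-1)k_F.
\end{equation}

Choose coordinates $z,w$ at $P_q$ with $F=\{z=0\}$. Each later $P_i$ lies on two exceptional curves, and both map into $F$ because $P_q$ is free. So $P_i$ is a node of the total transform of $\{zw=0\}$. It follows that $\val_E=v_{m,r}$ with $m,r$ coprime and positive. Moreover $r\leq m$. Indeed, either $q=N-1$ and $m=r=1$, or $P_{q+1}$ lies on the strict transform of $F$ and $\val_E(z/w)>0$.

Let $\fb$ be the weak transform of $\fa$ on $A_q$. Near $P_q$ we have $K_{A_q/A}=k_FF$, and each $\fa_j$ pulls back to $z^{\val_F(\fa_j)}\fb_j$. For an integer $s\geq0$, write $v_{m,s}=d\cdot\val_G$ as in \eqref{mon}. Then $G$ has center $0$ on $A$, and
\begin{equation}\label{G}
d\,(k_G+1)=m(k_F+1)+s,\qquad d\,a(G)=m\,a(F)+s-v_{m,s}(\fb).
\end{equation}
For $s=r$, with $\tau:=v_{m,r}(\fb)/r$, this reads
\begin{equation}\label{E}
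k_E+1=m(k_F+1)+r,\qquad a(E)=m\,a(F)+r(1-\tau).
\end{equation}
By \eqref{min} we have $a(E)<a(F)\leq m\,a(F)$, so $\tau>1$. Lemma \ref{lower}, Lemma \ref{upper} and \eqref{mult} give
\begin{equation}\label{chain}
t:=\rho m\leq\tau\leq\mu\leq2.
\end{equation}
Both $t$ and $\mu$ lie in $S$. Since $\mu\geq\tau>1$, we get $\mu\geq1+\gamma$, and so $k_F\leq1/\gamma$ by \eqref{aF}.

\smallskip
\emph{Step 3: the bound.}
If $t\leq1$, then $m\leq1/\rho\leq1/e$. By \eqref{E} and $r\leq m$,
$$k_E+1\leq m(k_F+2)\leq\frac1e\Big(\frac1\gamma+2\Big)<\frac{(\gamma+1)^2}{e\gamma}.$$

If $t>1$, then $1+\gamma\leq t\leq2$. Take $s=r-\delta$ in \eqref{G}. Then $a(G)\geq0$: for $\delta=0$ because $G=E$, and for $\delta=1$ by \eqref{min}, because $d(k_G+1)=k_E$. As $mi+sj\geq\frac sr(mi+rj)$ for all $i,j\geq0$, we have $v_{m,s}(\fb)\geq s\tau\geq st$. So \eqref{G}, \eqref{aF} and $\mu\geq t$ give
$$0\leq m\,a(F)+s-st\leq m-(t-1)(mk_F+s).$$
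Therefore
$$k_E+1-\delta=m+(mk_F+s)\leq\frac{mt}{t-1}=\frac1\rho\cdot\frac{t^2}{t-1}\leq\frac{(\gamma+1)^2}{e\gamma},$$
since $\rho\geq e$ and $t^2/(t-1)$ is decreasing on $(1,2]$.
\end{proof}

\section{Proofs of examples}

Let $\fa=(x^b,y^c)^\lambda$, let $E$ be a prime divisor with center the origin, and put $\alpha=\val_E(x)$ and $\beta=\val_E(y)$. The form $dx\wedge dy/(xy)$ has at most a simple pole along $E$. Hence
\begin{equation}\label{ex}
k_E+1\geq\alpha+\beta,\qquad a(E)\geq\alpha+\beta-\lambda\min\{b\alpha,c\beta\}.
\end{equation}
By \eqref{mon}, both are equalities when $\val_E$ is monomial in $x,y$.

\begin{proof}[Proof of Example \ref{e1}]
Here $b=n^2$ and $c=n-1$ are coprime, and $\lambda=1/b+1/c$. So $\alpha+\beta\geq\lambda\min\{b\alpha,c\beta\}$, with equality exactly when $b\alpha=c\beta$. By \eqref{ex} the minimal log discrepancy is $0$, attained by $v_{c,b}$. For any $E$ computing it, $(\alpha,\beta)$ is a positive integer multiple of $(c,b)$, and thus $k_E+1\geq b+c=n^2+n-1$.
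\end{proof}

\begin{proof}[Proof of Example \ref{e2}]
The monomial divisor with weights $(n+1,n^2+n+1)$ has $a(E)=-1/n$, so the minimal log discrepancy is $-\infty$. For any $E$ with $a(E)<0$, \eqref{ex} gives
$$n(\alpha+\beta)<(n+1)\beta\qquad\text{and}\qquad n(\alpha+\beta)<(n^2+n+1)\alpha,$$
that is, $0<n(\beta-n\alpha)<\alpha$. Hence $\alpha\geq n+1$ and $\beta\geq n\alpha+1$, so $k_E+1\geq\alpha+\beta\geq(n+1)^2+1$.
\end{proof}

\end{document}
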